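# Littlewood–Paley and Singular Integral Characterizations of the Hardy Space $H^1$ on Non-homogeneous Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,d,\mu)$ be a geometrically doubling and upper doubling metric measure space, for instance $\mathbb R^D$ with a measure satisfying $\mu(B(x,r))\le r^s$. Let $H^1(\mu)$ be the atomic block Hardy space, introduced by Tolsa as the predual of $\mathrm{RBMO}(\mu)$. We prove that an integrable function with mean zero belongs to $H^1(\mu)$ if and only if its Littlewood–Paley $g$-function is integrable, and if and only if every Calderón–Zygmund operator maps it into $L^1(\mu)$. As an application, we obtain a Fefferman–Stein decomposition of $\mathrm{RBMO}(\mu)$ involving a continuum of operators. We also construct a planar measure of linear growth for which no finite or countable family of Calderón–Zygmund operators characterizes $H^1(\mu)$.

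*2020 Mathematics Subject Classification.* Primary 42B30; Secondary 42B20, 42B25, 30L99.

*Key words and phrases.* Non-doubling measure, Hardy space, RBMO, Littlewood–Paley function, Calderón–Zygmund operator.

## 1. Introduction

The classical Hardy space $H^1(\mathbb R^D)$ owes much of its usefulness to its many descriptions. By the work of Fefferman and Stein [8], it can be defined by maximal functions, by square functions or by singular integrals. The last description shows that $H^1$ is the largest subspace of $L^1$ which Calderón–Zygmund operators map into $L^1$. It was developed further by Janson [13], Uchiyama [20], and Christ and Geller [2]. On spaces of homogeneous type, Coifman and Weiss [3] defined Hardy spaces by atoms. He, Han, Li, Liu, Yang and Yuan [10] obtained their maximal function and Littlewood–Paley characterizations, assuming nothing beyond the doubling condition.

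This article concerns measures that need not be doubling. We use the framework of Hytönen [11]. Thus $(X,d)$ is a metric space in which every ball is covered by a bounded number of balls of half the radius, and $\mu\ne0$ is a Borel measure. There is a function $\lambda:X\times(0,\infty)\to(0,\infty)$, non-decreasing in the second variable, such that
$$\mu(B(x,r))\le\lambda(x,r)\le C\lambda(x,r/2),\qquad \lambda(x,r)\le C\lambda(y,r)\ \text{ if } d(x,y)\le r. \tag{1.1}$$
The last condition is the standard normalization of [12, Proposition 1.3]. The main example is $X\subset\mathbb R^D$ with $\lambda(x,r)=r^s$. For balls $B\subset B'$, where $B$ has center $c_B$, let
$$\delta(B,B'):=\int_{2B'\setminus B}\frac{d\mu(y)}{\lambda(c_B,d(c_B,y))}.$$
The following spaces are due to Tolsa [17] in the main example, and to [11, 12, 1] in general.

**Definition 1.1.** An *atomic block* is a function $a=\gamma_1a^1+\gamma_2a^2$ with $\int a\,d\mu=0$, where $a^i$ is supported in a ball $B^i$, both $B^i$ lie in a ball $B$, and
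$$\|a^i\|_\infty\le[\mu(2B^i)]^{-1}[1+\delta(B^i,B)]^{-1}.$$
Its *size* is $|\gamma_1|+|\gamma_2|$. The space $H^1(\mu)$ consists of the sums of atomic blocks with summable sizes, and its norm is the infimum of the sums of the sizes.

A locally integrable function $b$ belongs to $\mathrm{RBMO}(\mu)$ if there are numbers $b_B$ and a constant $C$ such that, for all balls $B\subset B'$,
$$\int_B|b-b_B|\,d\mu\le C\mu(2B),\qquad |b_B-b_{B'}|\le C[1+\delta(B,B')].$$
The infimum of these constants is denoted by $\|b\|_*$.

A *Calderón–Zygmund operator* of exponent $\tau\in(0,1]$ is a bounded operator $T$ on $L^2(\mu)$ such that $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for every bounded, boundedly supported $f$ and almost every $x\notin\operatorname{supp}f$. Here, for $x\neq y$ and $d(y,y')\le d(x,y)/2$,
$$|K(x,y)|\le\frac{C}{\lambda(x,d(x,y))},\qquad |K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le\frac{C\,[d(y,y')/d(x,y)]^\tau}{\lambda(x,d(x,y))}.$$
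We write $\|T\|_{CZ}$ for the sum of the $L^2$ operator norm and the best constant $C$.

The space $H^1(\mu)$ was designed so that these operators map it into $L^1(\mu)$. Tolsa [19] characterized it in $\mathbb R^D$ by a grand maximal function. He also built a Littlewood–Paley theory for $L^p(\mu)$ with $1<p<\infty$ in [18]; see Tan and Li [16] for metric spaces. Yang and Yang [21] proved that Tolsa's $g$-function maps $H^1(\mu)$ into $L^1(\mu)$, and the monograph [22] gives a full account of the theory. These results leave two questions:

*Does the integrability of the $g$-function imply membership in $H^1(\mu)$? Is $H^1(\mu)$ the largest space of mean zero functions that Calderón–Zygmund operators map into $L^1(\mu)$?*

To our knowledge, both have remained open even for measures of polynomial growth on $\mathbb R^D$. The closest work is that of Conde Alonso and Parcet [5] and Conde Alonso [4], who relate $\mathrm{RBMO}(\mu)$ to martingale BMO spaces. The latter writes it as a finite intersection of dyadic spaces. By duality this describes $H^1(\mu)$ through decompositions of $f$, rather than through operators applied to $f$ itself.

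We answer both questions affirmatively, with no assumption beyond those above. Theorems 3.1 and 4.1 show that, for every $f\in L^1(\mu)$ with mean zero,
$$\|f\|_{H^1(\mu)}\sim\|g(f)\|_{L^1(\mu)}\sim\sup_{\|T\|_{CZ}\le1}\|Tf\|_{L^1(\mu)}.$$
Corollary 4.2 is the corresponding decomposition of $\mathrm{RBMO}(\mu)$. For Lebesgue measure, the identity and the Riesz transforms already suffice. Theorem 4.3 shows that this feature does not survive, even if countably many operators are allowed.

The starting point of our proof is a device from [10], which was used earlier on reverse doubling spaces in [23]. The sample points in a reproducing formula can be chosen freely, so each coefficient can be replaced by its infimum over a small cube. In [10] the infima are then summed by means of the Hardy–Littlewood maximal function of a power $r<1$. That step needs cubes of neighbouring generations to have comparable measures, which fails here. We replace it by a telescoping inequality for infima (Lemma 3.3). We then recover $f$ from a martingale along a Markov chain. For the second question we construct approximations of the identity which have both exact two-sided normalization and standard kernel regularity.

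Section 2 contains this construction. Section 3 treats the $g$-function, and Section 4 treats singular integrals.

We close with conventions. Functions are Borel and defined everywhere, and $\|\cdot\|_p$ is the norm of $L^p(\mu)$. We write $L^1_0$ for the integrable functions with mean zero, and $\mathcal D$ for the dense subspace of bounded, boundedly supported ones. The symbols $\lesssim$ and $\sim$ have their usual meaning. We use the following published results.

- **(K1)** [12]. $H^1(\mu)$ is a Banach space, continuously embedded in $L^1(\mu)$. Its dual is $\mathrm{RBMO}(\mu)$ modulo constants, with the integral pairing on $\mathcal D$.
- **(K2)** [11, Lemma 3.3 and Corollary 3.6]. If $b$ is locally integrable, then almost every $x$ is the center of balls $B$ with radii tending to $0$ and $\mu(2B)\lesssim\mu(B)$, over which the averages of $b$ tend to $b(x)$.
- **(K3)** [1, 12]. A Calderón–Zygmund operator $T$ extends to a bounded operator from $L^1(\mu)$ to $L^{1,\infty}(\mu)$ which maps $H^1(\mu)$ into $L^1(\mu)$. Both norms are $\lesssim\|T\|_{CZ}$.
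- **(K4)** Fefferman's inequality for martingales; see [9]. Let $(M_i)_{i=0}^I$ be an integrable martingale and $(M'_i)_{i=0}^I$ a bounded one, with $\mathbb E[|M'_I-M'_{i-1}|\mid\mathcal F_i]\le1$ for $1\le i\le I$. Then
$$|\mathbb E(M_I-M_0)(M'_I-M'_0)|\lesssim\mathbb E\Big(\sum_i|M_i-M_{i-1}|^2\Big)^{1/2}.$$

Truncation does not increase $\|b\|_*$, so (K1) gives
$$\|f\|_{H^1(\mu)}\sim\sup\Big\{\Big|\int fb\,d\mu\Big|:\ b\text{ bounded},\ \|b\|_*\le1\Big\},\qquad f\in\mathcal D. \tag{1.2}$$

## 2. Approximations of the identity

This section sets up the scales and kernels used later. We first normalize $\lambda$. By (1.1), the function
$$\inf\{\lambda(y,2^i)e^{2^{-i}d(x,y)}:\ y\in X,\ i\in\mathbb Z,\ 2^i\ge t\}$$
is comparable to $\lambda(x,t)$. It is non-decreasing and piecewise constant in $t$. Replacing $\lambda$ by a multiple of it, we may assume that $\lambda$ is Borel and
$$\lambda(x,t)\le e^{d(x,y)/t}\lambda(y,t). \tag{2.1}$$
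Put $\lambda(x,0):=\lim_{t\to0}\lambda(x,t)$, so that $\lambda(x,0)\ge\mu(\{x\})$. For $0\le r\le R\le\infty$, let
$$\delta(x;r,R):=\int_{\{y\ne x:\ r\le d(x,y)<R\}}\frac{d\mu(y)}{\lambda(x,d(x,y))}.$$
Note that $\delta(x;r,2r)\lesssim1$.

### 2.1. Generations and test functionals

Definitions 2.1 and 2.4 are modelled on the cubes and operators of [18].

**Definition 2.1.** Let $\mathbb K$ be $\mathbb Z$ or $\mathbb Z_+:=\{0,1,\dots\}$. A *system of generations* is a family of $1$-Lipschitz functions $r_k:X\to[0,\infty)$, $k\in\mathbb K$, such that, for some $C_0$ and all $x$ and $k$:

1. $r_{k+1}(x)\le r_k(x)/10$.
2. $\delta(x;r_{k+1}(x),r_k(x))$ is at most $C_0$, and it is at least $1/C_0$ if $r_{k+1}(x)>0$.
3. If $\mathbb K=\mathbb Z$, then $r_k(x)\to\infty$ as $k\to-\infty$. If $\mathbb K=\mathbb Z_+$, then $\delta(x;r_0(x),\infty)\le C_0$.

For $k\in\mathbb K$, set
$$B_k(x):=\{x\}\cup B(x,r_k(x)),\qquad \kappa_k(x,y):=\frac1{\lambda(x,r_k(x)+d(x,y))}.$$
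For integers $k\notin\mathbb K$, set $B_k(x):=X$. The value $\kappa_k(x,y)=\infty$ occurs only if $y=x$, $r_k(x)=0$ and $\mu(\{x\})=0$.

**Lemma 2.2.** *Let $l\in\mathbb K$ and $k\in\mathbb Z$.*

(i) *If $y\in B_k(x)$, then $B_k(x)\subset B_{k-1}(y)$ and $B_k(y)\subset B_{k-1}(x)$.*

(ii) *$\kappa_l(x,y)\sim\kappa_l(y,x)$. If $y'\in B_{l+1}(y)\setminus\{y\}$, then $r_l(y)>0$, $r_l(y')>0$ and $\kappa_l(x,y')\sim\kappa_l(x,y)$.*

(iii) *If $k\le l$, then $\int_{B_k(x)}\kappa_l(x,y)\,d\mu(y)\lesssim1+l-k$.*

*Proof.* In (i) we may assume that $y\ne x$ and $k-1\in\mathbb K$. Then $r_{k-1}(y)\ge9r_k(x)$ and $r_k(y)\le2r_k(x)$, which gives both inclusions. Part (ii) follows from (1.1), from $r_l(y)\le r_l(x)+d(x,y)$, and from $d(y,y')<r_l(y)/10$. In (iii), the set $B_l(x)$ contributes at most $1$, and Definition 2.1 controls the rest. ∎

**Definition 2.3.** Let $\eta>0$, $l\in\mathbb K$ and $k\le l$. The class $\mathcal T^\eta(x;k,l)$ consists of the functionals $\Lambda f=\int\psi f\,d\mu+cf(x)$, with $\psi$ and $c$ real, such that
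$$|\psi|\le\kappa_l(x,\cdot)\chi_{B_k(x)},\qquad |c|\le\chi_{\{r_l=0\}}(x),$$
$$|\psi(z)-\psi(z')|\le2^{-\eta(j-l)}\kappa_l(x,z)\quad\text{whenever } j>l \text{ and } z'\in B_j(z).$$
The subclass on which $\Lambda1=0$ is denoted by $\mathring{\mathcal T}^\eta(x;k,l)$. We put $|\Lambda f|:=\infty$ if $\psi f$ is not integrable.

These classes increase when $\eta$ or $k$ decreases, or when $l$ increases. By Lemma 2.2, their center can be moved:
$$\mathcal T^\eta(x;k,l)\subset C\,\mathcal T^\eta(x';k-1,l)\qquad\text{if }x'\in B_{l+1}(x). \tag{2.2}$$

We consider operators $Sf(x)=\int S(x,y)f(y)\,d\mu(y)+s(x)f(x)$, with a real Borel kernel and a real Borel *diagonal part* $s$. The transpose is denoted by $S^*$, and the functional $f\mapsto Sf(x)$ by $S[x]$.

**Definition 2.4.** A family $\{S_k\}_{k\in\mathbb K}$ is an *approximation of the identity* (ATI) if there are $C,\eta>0$ and $N\in\mathbb N$ such that, for all $k$ and $x$,
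$$S_k[x],\ S_k^*[x]\in C\,\mathcal T^\eta(x;k,k+N),\qquad S_k1(x)=S_k^*1(x)=1.$$
It is *non-negative* if its kernels and diagonal parts are non-negative.

The operators of an ATI are uniformly bounded on $L^1(\mu)$ and $L^\infty(\mu)$, and they preserve integrals. If $r_k(x)=0$, then $S_kf(x)=f(x)$. From now on, $\beta:=\eta/2$.

**Lemma 2.5.** *If $L>N$ and $z\in B_{k+L}(y)$, then*
$$S_k[y]-S_k[z]\in C2^{-\beta L}\,\mathring{\mathcal T}^\beta(y;k-1,k+N),$$
*with $C$ independent of $L$. The same holds for $S_k^*$.*

*Proof.* Assume that $z\ne y$. The diagonal parts vanish by Lemma 2.2(ii). The density $\psi:=S_k(y,\cdot)-S_k(z,\cdot)$ vanishes outside $B_{k-1}(y)$. Regularity in the first variable gives $|\psi|\lesssim2^{-\eta L}\kappa_{k+N}(y,\cdot)$. Using regularity in the second variable as well, we obtain
$$|\psi(u)-\psi(u')|\lesssim\min\{2^{-\eta L},2^{-\eta(j-k)}\}\kappa_{k+N}(y,u)$$
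for $j>k+N$ and $u'\in B_j(u)$. The minimum is at most the geometric mean. ∎

### 2.2. Existence

**Theorem 2.6.** *There is a system of generations which admits a non-negative ATI $\{R_k\}$, and also an ATI $\{W_k\}$ such that, for $x\ne y$ and $d(y,y')\le d(x,y)/2$,*
$$\sum_k|W_k(x,y)|\lesssim\frac1{\lambda(x,d(x,y))},$$
$$\sum_k\big[|W_k(x,y)-W_k(x,y')|+|W_k(y,x)-W_k(y',x)|\big]\lesssim\frac{d(y,y')}{d(x,y)\,\lambda(x,d(x,y))}.$$

*Proof. Step 1: a height function.* Fix a Lipschitz function $\phi$ with $\chi_{[1/2,1]}\le\phi\le\chi_{[1/4,2]}$. Put
$$p_t(x,y):=\frac{\phi(d(x,y)/t)}{\sqrt{\lambda(x,t)\lambda(y,t)}},\qquad\Theta(y,t):=\int p_t(x,y)\,d\mu(x).$$
By (2.1), $p_t(x,\cdot)$ is bounded by $C/\lambda(x,t)$ and has Lipschitz constant at most $C/[t\lambda(x,t)]$. Hence $\Theta\lesssim1$ and $|\Theta(y,t)-\Theta(y',t)|\lesssim d(y,y')/t$. Fix $x_0\in X$ and define
$$h(y,r):=\int_r^1\Theta(x_0,t)\frac{dt}t+\int_r^\infty[\Theta(y,t)-\Theta(x_0,t)]\frac{dt}t.$$
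Then $h(y,r)-h(y,R)=\int_r^R\Theta(y,t)\,dt/t$. By the Lipschitz bound and the Fubini theorem, for $r\le R$,
$$|h(y,r)-h(y',r)|\lesssim\frac{d(y,y')}r,\qquad1+h(y,r)-h(y,R)\sim1+\delta(y;r,R). \tag{2.3}$$
Choose $C_*$ such that $|h(y,r)-h(y',r')|\le C_*$ whenever $d(y,y')\le100r$ and $r/100\le r'\le100r$.

Define $h(y,0)$ and $h_\infty:=h(y,\infty)$ as limits. The second does not depend on $y$. Let $A>2C_*$ be a large constant. If $h_\infty=-\infty$, take $\mathbb K=\mathbb Z$. Otherwise take $\mathbb K=\mathbb Z_+$, and add a constant to $h$ so that $h_\infty=-A$.

*Step 2: the generations.* The functions
$$r_k(x):=\inf\{r+d(x,y):\ y\in X,\ r>0,\ h(y,r)\le kA\}$$
are finite and $1$-Lipschitz, and
$$h(x,t)\le kA+C_*\ \text{ if }t>r_k(x),\qquad h(x,t)>kA\ \text{ if }0<t<r_k(x). \tag{2.4}$$
A number $t$ with $r_k(x)/10<t<r_{k+1}(x)$ would satisfy $A-C_*<h(x,t)-h(x,10t)\le C_*$, which is impossible. So $r_{k+1}\le r_k/10$.

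If $r_k(x)>0$, then $h(x,r_{k+1}(x))-h(x,r_k(x))$ is at most $A+C_*$. It is at least $A-C_*$ if $r_{k+1}(x)>0$. By (2.3), condition 2 of Definition 2.1 holds when $A$ is large. Condition 3 follows in the same way from (2.4) and (2.3).

*Step 3: a kernel normalized on one side.* Let $\omega\ge0$ be Lipschitz and supported in $[2,3]$, with integral $1$. Fix $k\in\mathbb K$ and put
$$\omega_k(s):=A^{-1}\omega(s/A-k),\qquad U^t(x,y):=\omega_k(h(y,t))\,p_t(x,y),\qquad J^t(x,y):=U^t(x,y)-U^t(y,x).$$
Let $U_k$ have kernel $\int_0^\infty U^t\,dt/t$ and diagonal part $u_k(y):=\int_{h(y,0)}^\infty\omega_k(s)\,ds$. By (2.4), $u_k(y)\ne0$ implies $r_{k+3}(y)=0$. The substitution $s=h(y,t)$ gives $U_k^*1=1$. The same substitution gives
$$\int_0^\infty\!\!\int|J^t(x,y)|\,d\mu(y)\frac{dt}t\le\|\omega'\|_\infty C_*A^{-2}(A+2C_*).$$
We now fix $A$ so large that the right side is at most $1/2$. Then
$$v_k(x):=U_k1(x)=1+\int_0^\infty\!\!\int J^t(x,y)\,d\mu(y)\frac{dt}t\in[1/2,3/2]. \tag{2.5}$$

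*Step 4: correction of the other side.* The function $v_k$ is regular only at the finest scale of the generation, so division by $v_k$ would destroy the required kernel estimates. We correct each scale $t$ separately instead.

For $2^i\le t<2^{i+1}$, take a maximal $2^i$-separated set $\{z_\alpha\}$. Take a partition of unity $\{\zeta_\alpha\}$ subordinate to the balls $B(z_\alpha,2^{i+1})$, and functions $\phi_\alpha$ with
$$\chi_{B(z_\alpha,20\cdot2^i)}\le\phi_\alpha\le\chi_{B(z_\alpha,21\cdot2^i)}.$$
All these functions can be chosen with Lipschitz constants $\lesssim2^{-i}$, and their supports have bounded overlap. Omitting the indices with $\|\phi_\alpha\|_1=0$, set
$$q_t(x,y):=\sum_\alpha\frac{\zeta_\alpha(x)\phi_\alpha(y)}{\|\phi_\alpha\|_1},\qquad V^t(x,y):=\frac12\int J^t(x,z)[q_t(x,y)+q_t(z,y)]\,d\mu(z).$$
If $\zeta_\alpha(x)\ne0$, then $\|\phi_\alpha\|_1\ge\mu(B(x,8t))$. In particular, $q_t(x,\cdot)$ has integral $1$ whenever this ball has positive measure. Since $J^t$ is antisymmetric,
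$$\int V^t(x,y)\,d\mu(y)=\int J^t(x,z)\,d\mu(z),\qquad\int V^t(x,y)\,d\mu(x)=0. \tag{2.6}$$

To estimate $V^t$, let
$$\widetilde\Theta(x,t):=\int_{d(x,u)\ge t/4}\frac{t}{d(x,u)}\frac{d\mu(u)}{\lambda(x,d(x,u))}.$$
Then $\Theta\lesssim\widetilde\Theta\lesssim1$ and $\int_r^R\widetilde\Theta(x,t)\,dt/t\lesssim1+\delta(x;r,R)$. If $d(x,z)\le2t$, then
$$|h(x,t)-h(z,t)|\le\int\!\!\int_t^\infty|p_s(u,x)-p_s(u,z)|\frac{ds}s\,d\mu(u)\lesssim\frac{\mu(B(x,5t))}{\lambda(x,t)}+\widetilde\Theta(x,t).$$
Indeed, only $s\sim t$ contributes when $d(x,u)<5t$, and only $s\sim d(x,u)$ contributes otherwise. We also have $\Theta(x,t)\lesssim\mu(B(x,5t))/\lambda(x,t)$. Therefore
$$|V^t(x,y)|\lesssim\frac{\Theta(x,t)}{\mu(B(x,5t))}\Big[\frac{\mu(B(x,5t))}{\lambda(x,t)}+\widetilde\Theta(x,t)\Big]\lesssim\frac{\widetilde\Theta(x,t)}{\lambda(x,t)}. \tag{2.7}$$
(If $\mu(B(x,5t))=0$, then $V^t(x,\cdot)=0$.)

Let $Z^t$ denote either $U^t$ or $V^t$, and let $l:=k+4$. If $Z^t(x,y)\ne0$, then $h(\cdot,t)$ takes a value in $[(k+2)A,(k+3)A]$ within distance $2t$ of $x$. By (2.4) and the supports of $p_t$ and $q_t$, we then have
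$$d(x,y)\le25t\quad\text{and}\quad100\,r_l(z)\le t\le r_{k+1}(z)/100\quad\text{for }z\in\{x,y\}. \tag{2.8}$$
Moreover,
$$|Z^t(x,y)-Z^t(x,y')|+|Z^t(y,x)-Z^t(y',x)|\lesssim\frac{d(y,y')}{t\,\lambda(x,t)}. \tag{2.9}$$
For $d(y,y')>t$ this follows from the size bounds. For $d(y,y')\le t$ it follows from the Lipschitz bounds of the factors. In the case of $V^t$, note that every denominator $\|\phi_\alpha\|_1$ which occurs is at least the measure of the region of integration in $z$.

Put $Z:=\int_0^\infty Z^t\,dt/t$, with $Z(x,x):=0$ if $\kappa_l(x,x)=\infty$. Let $\varrho:=r_l(x)+d(x,y)$. By (2.8), only $t\gtrsim\varrho$ contributes. For $U^t$ only $t\sim d(x,y)$ contributes, and for $V^t$ we integrate (2.7) over $r_l(x)\le t\le r_{k+1}(x)$. In both cases
$$\int_0^\infty|Z^t(x,y)|\frac{dt}t\lesssim\kappa_l(x,y),$$
and the integral vanishes unless $y\in B_{k+1}(x)$ and $x\in B_{k+1}(y)$. If $0<d(y,y')\le\varrho/2$, then (2.9) gives
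$$|Z(x,y)-Z(x,y')|+|Z(y,x)-Z(y',x)|\lesssim\frac{d(y,y')}{\varrho}\,\kappa_l(x,y). \tag{2.10}$$
If $j>l$ and $y'\in B_j(y)$, then $d(y,y')\le10^{l-j}\varrho$. Hence $U_k$ and the operator $V_k$ with kernel $\int_0^\infty V^t\,dt/t$ satisfy the size and regularity conditions of Definition 2.4, with $N=4$ and $\eta=1$. By (2.5) and (2.6), $W_k:=U_k-V_k$ is an ATI.

By (2.10) and the size bound, both estimates of the theorem follow from
$$\sum_{k:\ r_k(x)>d(x,y)/2}\kappa_{k+4}(x,y)\lesssim\frac1{\lambda(x,d(x,y))}.$$
To see this, suppose that $r_k(x)>0$, $i\ge1$ and $k-i\in\mathbb K$. Then
$$\frac i{C_0}\le\delta(x;r_k(x),r_{k-i}(x))\le\frac{\lambda(x,r_{k-i}(x))}{\lambda(x,r_k(x))}.$$
So $\lambda(x,r_k(x))$ at least doubles each time $k$ decreases by $\lceil2C_0\rceil$, and the sum is dominated by a geometric series.

*Step 5: a non-negative ATI.* Following Coifman's construction (see [6, 18]), let $R_k:=U_k^*v_k^{-1}U_k$. This operator is symmetric and non-negative, and $R_k1=1$. Its diagonal part is $u_k^2/v_k$, and its kernel is
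$$\int\frac{U_k(z,x)U_k(z,y)}{v_k(z)}\,d\mu(z)+\frac{u_k(x)}{v_k(x)}U_k(x,y)+\frac{u_k(y)}{v_k(y)}U_k(y,x).$$
We again take the kernel to be $0$ where $\kappa_l=\infty$. It vanishes unless $y\in B_k(x)$. The triangle inequality gives
$$\kappa_l(x,z)\kappa_l(y,z)\lesssim\kappa_l(x,y)[\kappa_l(x,z)+\kappa_l(y,z)].$$
Hence $\int_{B_k(x)\cap B_k(y)}\kappa_l(x,z)\kappa_l(y,z)\,d\mu(z)\lesssim\kappa_l(x,y)$, which gives the size condition. Together with (2.10), it also gives the regularity in $y$ of the first two terms. The third term vanishes at both $y$ and $y'$ when $y'\in B_{l+1}(y)\setminus\{y\}$. Thus $\{R_k\}$ is an ATI. ∎

## 3. Littlewood–Paley characterization of $H^1(\mu)$

For an ATI $\{S_k\}$, put $S_k:=0$ when $k\notin\mathbb K$. Define $D_k:=S_k-S_{k-1}$ and the *Littlewood–Paley $g$-function*
$$g(f):=\Big(\sum_{k\in\mathbb K}|D_kf|^2\Big)^{1/2}.$$
The goal of this section is the following theorem. By Theorem 2.6, it applies to every space $(X,d,\mu)$ considered here.

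**Theorem 3.1.** *Fix a system of generations which admits a non-negative ATI, and let $\{S_k\}$ be any ATI for this system. A function $f\in L^1_0$ belongs to $H^1(\mu)$ if and only if $g(f)\in L^1(\mu)$. Moreover, $\|f\|_{H^1(\mu)}\sim\|g(f)\|_1$.*

We denote the non-negative ATI by $\{R_k\}$. We may assume that both families have the same parameters $\eta$ and $N$. Section 3.1 proves the upper bound for $g$, which extends the result of [21]. Sections 3.2 and 3.3 prove the converse.

### 3.1. Proof of $\|g(f)\|_1\lesssim\|f\|_{H^1(\mu)}$

**Lemma 3.2.** *For $\sigma\in\ell^\infty(\mathbb K)$, the series $T_\sigma:=\sum_k\sigma_kD_k$ converges strongly on $L^2(\mu)$, and its norm is $\lesssim\|\sigma\|_\infty$. In particular, $g$ is bounded on $L^2(\mu)$.*

*Proof.* Let $j>k+N+1$ and let $u$ be bounded. By Lemma 2.5, the oscillation of $D_k^*u$ on $B_{j-1}(x)$ is $\lesssim2^{-\beta(j-k)}\|u\|_\infty$. Since $D_j1=0$, the operator $D_jD_k^*$ has norm $\lesssim2^{-\beta(j-k)}$ on $L^\infty(\mu)$. It is also uniformly bounded on $L^1(\mu)$. The same holds for $D_j^*D_k$. Interpolation and the Cotlar–Stein lemma give the first assertion. Averaging over signs gives the second. ∎

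It suffices to estimate $g(a)$ for an atomic block $a$ as in Definition 1.1. For a ball $B(x,r)$, call the least $k\in\mathbb K$ with $r_k(x)\le r$ its *generation*. Let $k_0$ and $k_i$ be the generations of $B$ and $B^i$, and let $c_i$ be the center of $B^i$.

If $k_0+1\le k\le k_i-2$, then $r_{k+1}(c_i)>0$, and $B_k(c_i)\setminus B_{k+1}(c_i)$ lies in $2B\setminus B^i$. Hence
$$k_i-k_0\lesssim1+\delta(B^i,B).$$
We split the indices into three ranges.

If $k\in\mathbb K$ and $k\le k_0-N-2$, then $B\subset B_{k_0-1}(c_B)$. Lemma 2.5 for $S_k^*$, duality and the cancellation of $a$ give $\|S_ka\|_1\lesssim2^{-\beta(k_0-k)}\|a\|_1$. These indices contribute $\lesssim|\gamma_1|+|\gamma_2|$.

The indices with $k_0-N-1\le k\le k_i+1$ satisfy
$$\sum_k\|D_ka^i\|_1\lesssim[1+\delta(B^i,B)]\|a^i\|_1\le1.$$

If $k\ge k_i+2$, then $D_ka^i$ vanishes outside $2B^i$. By Lemma 3.2, the square function of $a^i$ over these indices has $L^1$ norm $\lesssim\mu(2B^i)^{1/2}\|a^i\|_2\le1$.

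Thus $\|g(a)\|_1\lesssim|\gamma_1|+|\gamma_2|$, as required.

### 3.2. Sampling by infima

For a Borel function $F:X\to[0,\infty]$, let
$$F_{[k]}(y):=\inf_{z\in B_k(y)}F(z).$$
This function is Borel, since it is upper semicontinuous on $\{r_k>0\}$ and equals $F$ on $\{r_k=0\}$. It increases with $k$ and is at most $F$. For a finite family of functions, write
$$|||(F_k)|||:=\Big\|\Big(\sum_kF_k^2\Big)^{1/2}\Big\|_1.$$
The next lemma adapts the martingale arguments of Davis [7] and Lépingle [14] to infima.

**Lemma 3.3.** *Let $J\subset\mathbb K$ be finite and let $L\in\mathbb N$. Let $Y$ and $Y_k$, $k\in J$, be measurable maps from a measure space $(\Omega,\nu)$ to $X$ whose distributions are at most $C_1\mu$. Suppose that $Y\in B_{k-L}(Y_k)$ almost everywhere. Then, for non-negative Borel functions $F_k$,*
$$\int_\Omega\Big(\sum_{k\in J}\big[(F_k)_{[k]}(Y_k)\big]^2\Big)^{1/2}d\nu\le2C_1\sqrt L\;|||(F_k)_{k\in J}|||.$$

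*Proof.* We may assume that $F:=(\sum_kF_k^2)^{1/2}$ is integrable. Since $F_{[k-L]}(Y_k)\le F(Y)$,
$$\max_kF_{[k]}(Y_k)\le F(Y)+\sum_k(F_{[k]}-F_{[k-L]})(Y_k).$$
Pointwise on $X$ we have $\sum_k(F_{[k]}-F_{[k-L]})\le LF$. Hence the left side has integral at most $C_1(1+L)\|F\|_1$.

Let $H_k:=(\sum_{j\in J,\,j\le k}(F_j)_{[j]}^2)^{1/2}$. The sets $B_j(y)$ are nested, so $H_k\le F_{[k]}$. Therefore $(F_k)_{[k]}^2\le2F_{[k]}(H_k-H_{k-1})$, and
$$\sum_k\big[(F_k)_{[k]}(Y_k)\big]^2\le2\max_kF_{[k]}(Y_k)\cdot\sum_k(H_k-H_{k-1})(Y_k).$$
The last sum has integral at most $C_1\|F\|_1$. The Cauchy–Schwarz inequality concludes the proof. ∎

Fix an integer $n\ge N+2$. For $f\in L^1(\mu)$ and $k\in\mathbb K$, define
$$a_k(x):=\sup\{|\Lambda f|:\ \Lambda\in\mathring{\mathcal T}^\beta(x;k-n,k+n)\}.$$
To avoid questions of measurability, we let $|||(a_k)_{k\in J}|||$ be the infimum of $|||(\Phi_k)_{k\in J}|||$ over all Borel functions with $\Phi_k\ge a_k$ everywhere. For such majorants, (2.2) gives
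$$|\Lambda f|\lesssim(\Phi_k)_{[k+N+1]}(y)\qquad\text{for }\Lambda\in\mathring{\mathcal T}^\beta(y;k-n+1,k+N). \tag{3.1}$$

**Proposition 3.4.** *For every $f\in L^1(\mu)$ and every finite $J\subset\mathbb K$, we have $|||(a_k)_{k\in J}|||\lesssim\|g(f)\|_1$. The constant may depend on $n$, but not on $f$ or $J$.*

*Proof.* Let $L\ge n+2$ be a large integer and put $\epsilon:=2^{-\beta L}$. The constants below do not depend on $L$. For a family $(F_i)$, write $\underline F_i:=(F_i)_{[i+L]}$. Define
$$G_ku(x):=u(x)+\int_{B_{k-n-1}(x)}\kappa_{k+n}(x,y)u(y)\,d\mu(y).$$
By Lemma 2.2, these operators are uniformly bounded on $L^1(\mu)$, and $1\le G_k1\lesssim1$. We claim that, for $|s|\le2L$ and finite families with $k,k+s\in\mathbb K$,
$$|||(G_k\underline F_{k+s})_k|||\lesssim\sqrt L\;|||(F_{k+s})_k|||. \tag{3.2}$$
Indeed, let $Y=x$ have distribution $\mu$. Given $x$, choose the $Y_k$ independently, with the probability distributions $G_k[x]/G_k1(x)$. Then the distribution of $Y_k$ is at most $C\mu$, and $Y\in B_{k-n-2}(Y_k)$. Now use the Minkowski inequality and Lemma 3.3, with the indices shifted by $s+L$ and with $4L$ in place of $L$.

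Let $\Phi_i\ge a_i$ be Borel majorants. Put $F_i:=|D_if|$, with the value $\infty$ on the null set where it is undefined. By Lemma 2.5 and (3.1),
$$|S_if(y)-S_if(z)|\lesssim\epsilon\,\underline\Phi_i(y)\qquad\text{for }z\in B_{i+L}(y)\setminus\{y\}. \tag{3.3}$$
Since the sample point $z$ is arbitrary, we may pass to the infimum:
$$|D_if|\le\underline F_i+C\epsilon(\underline\Phi_i+\underline\Phi_{i-1}). \tag{3.4}$$
Here and below, terms whose index is not in $\mathbb K$ are omitted.

Fix $k$ and a point $x$ at which $G_k|f|$ and all $G_k|S_if|$ are finite. Almost every $x$ has this property. Let $\Lambda\in\mathring{\mathcal T}^\beta(x;k-n,k+n)$ be given by $(\psi,c)$. Put $j:=k+L$, $w:=\kappa_{k+n}(x,\cdot)$ and $\widetilde\psi:=S_j\psi$, and define
$$\Lambda_yu:=S_j\big([\psi-\widetilde\psi(y)]u\big)(y),\qquad\widetilde\Lambda u:=\int\widetilde\psi u\,d\mu+cu(x).$$
Both functionals annihilate constants. The operator $S_j$ preserves integrals, and $S_jf(x)=f(x)$ if $c\ne0$. This gives the reproducing formula
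$$\Lambda f=\int\Lambda_yf\,d\mu(y)+\sum_{i=k-2L+1}^{j}\widetilde\Lambda(D_if)+\widetilde\Lambda(S_{k-2L}f). \tag{3.5}$$

By Lemma 2.2(i), $\Lambda_y$ and $\widetilde\psi(y)$ vanish unless $y\in B_{k-n-1}(x)$. The regularity of $\psi$ gives
$$|\psi(z)-\widetilde\psi(y)|\lesssim\epsilon w(y)\quad\text{and}\quad w(z)\sim w(y)\qquad\text{for }z\in B_{j-1}(y).$$
In particular, $|\widetilde\Lambda u|\lesssim G_k|u|(x)$.

We next check that $\Lambda_y\in C\epsilon w(y)\mathring{\mathcal T}^\beta(y;j,j+N)$. The size conditions follow from the last display. Let $i>j+N$ and $z'\in B_i(z)$. If the density of $\Lambda_y$ is non-zero at $z$ or at $z'$, then both points lie in $B_{j-1}(y)$. The difference of its two values is then at most
$$|S_j(y,z)-S_j(y,z')|\,|\psi(z')-\widetilde\psi(y)|+|S_j(y,z)|\,|\psi(z)-\psi(z')|\lesssim\epsilon w(y)\,2^{-\beta(i-j)}\kappa_{j+N}(y,z).$$
Hence (3.1) gives $|\Lambda_yf|\lesssim\epsilon w(y)\underline\Phi_j(y)$. So the first term in (3.5) is $\lesssim\epsilon G_k\underline\Phi_j(x)$.

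For the middle terms we use (3.4). For the last term we subtract the constant $S_{k-2L}f(x)$ and use (3.3), noting that $B_{k-n-1}(x)\subset B_{k-L}(x)$. This term is $\lesssim\epsilon\underline\Phi_{k-2L}(x)$. Altogether, outside a null set,
$$a_k\lesssim\sum_{s=-2L}^{L}G_k\big(\underline F_{k+s}+\epsilon\,\underline\Phi_{k+s}\big).$$
After giving it the value $\infty$ on that null set, the right side is, up to a constant, a new Borel majorant.

Let $\alpha(m):=|||(a_k)_{k\in\mathbb K,\,|k|\le m}|||$. By (3.2),
$$\alpha(m)\le CL^{3/2}\|g(f)\|_1+CL^{3/2}2^{-\beta L}\alpha(m+2L).$$
Fix $L$ so that $CL^{3/2}2^{-\beta L}\le1/2$. Since $a_k\le G_k|f|$, we have $\alpha(m)\lesssim(m+1)\|f\|_1$. Iteration therefore gives $\alpha(m)\lesssim\|g(f)\|_1$ for every $m$. ∎

### 3.3. Proof of $\|f\|_{H^1(\mu)}\lesssim\|g(f)\|_1$

We need two more lemmas. The first constructs Markov operators which satisfy an exact refinement relation.

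**Lemma 3.5.** *There are an integer $L_0\ge N+2$ and non-negative operators $P_k$, $k\in\mathbb K$, such that*
$$P_k[x]\in C\,\mathcal T^\beta(x;k-1,k+N),\qquad P_k1=P_k^*1=1,\qquad P_k=R_kP_{k+L_0}.$$
*As $k\to\infty$, both $P_k$ and $P_k^*$ tend strongly to the identity on $L^1(\mu)$. If $\mathbb K=\mathbb Z$ and $f\in L^1_0$, then $\|P_kf\|_1\to0$ as $k\to-\infty$.*

*Proof.* Fix $x$ and $k$. Let $k_i:=k+iL_0$ and $w:=\kappa_{k+N}(x,\cdot)$. Define $\psi_0:=R_k(x,\cdot)$ and $\psi_i:=R_{k_i}^*\psi_{i-1}$. The functional $(R_{k_0}\cdots R_{k_i})[x]$ has density $\psi_i$ and the same diagonal part as $R_k[x]$. By Lemma 2.2(i) and induction on the number of factors, it is supported in $B_{k-1}(x)$.

We claim that, with $C_2$ independent of $L_0$,
$$|\psi_i(z)-\psi_i(z')|\le C_2^{i+1}2^{-\eta(j-k)}w(z)\qquad\text{for }j>k_i+N,\ z'\in B_j(z). \tag{3.6}$$
This is clear for $i=0$. For $i\ge1$ and $z'\ne z$,
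$$\psi_i(z)-\psi_i(z')=\int_{B_{k_i-1}(z)}[R_{k_i}(y,z)-R_{k_i}(y,z')][\psi_{i-1}(y)-\psi_{i-1}(z)]\,d\mu(y).$$
The first factor has $L^1$ norm $\lesssim2^{-\eta(j-k_i)}$. By induction, the second is at most $C_2^i2^{-\eta(k_i-1-k)}w(z)$. This proves (3.6).

Choose $L_0$ with $2^{\beta L_0}\ge C_2$. The value $\psi_{i+1}(z)$ is an average of $\psi_i$ over $B_{k_{i+1}}(z)$, so (3.6) gives
$$|\psi_{i+1}-\psi_i|\le2^{-\beta(i+1)L_0}w.$$
Thus $\psi_i$ converges to a function $\psi$ with $|\psi-\psi_i|\lesssim2^{-\beta iL_0}w$. (If $w(x)=\infty$, then $\psi_i(x)$ does not depend on $i$.) Given $j>k+N$, apply (3.6) with the $i$ for which $k_i+N<j\le k_{i+1}+N$. We obtain
$$|\psi(z)-\psi(z')|\lesssim2^{-\beta(j-k)}w(z)\qquad\text{for }z'\in B_j(z).$$
Let $P_k[x]$ have density $\psi$ and the diagonal part of $R_k[x]$. The stated identities follow by dominated convergence.

The operators $P_k$ and $P_k^*$ are contractions on $L^1(\mu)$, and they average over subsets of $B_{k-2}(x)$. Since $r_k\to0$ uniformly on bounded sets, they converge to the identity on boundedly supported Lipschitz functions. These functions are dense in $L^1(\mu)$.

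Finally, let $\mathbb K=\mathbb Z$. By density we may take $f\in\mathcal D$, supported in some $B_j(x_0)$ with $r_j(x_0)>0$. For $k<j-N$, cancellation gives
$$|P_kf|\lesssim2^{-\beta(j-k)}\|f\|_1\,\kappa_{k+N}(x_0,\cdot)\chi_{B_{k-3}(x_0)}.$$
Lemma 2.2(iii) now shows that $\|P_kf\|_1\to0$. ∎

Let $\mathbb K':=L_0\mathbb Z$ if $\mathbb K=\mathbb Z$, and $\mathbb K':=\{L_0,2L_0,\dots\}$ otherwise. For $k\in\mathbb K'$, both $P_k$ and $P_k^*$ preserve boundedness of supports.

**Lemma 3.6.** *Let $b$ be bounded, with $\|b\|_*\le1$. There is a set $X_0$ of full measure such that, for $x,y\in X_0$ and $k\in\mathbb K'$:*

(i) *$P_k(|b-P_kb(x)|)(x)\lesssim1$.*

(ii) *$|P_{k+L_0}b(y)-P_kb(x)|\lesssim1$ if $y\in B_k(x)$.*

(iii) *$|P_{L_0}b(y)-P_{L_0}b(x)|\lesssim1$ if $\mathbb K=\mathbb Z_+$.*

*Proof.* Write $b(x,r):=b_{B(x,r)}$ and $b(x,0):=b(x)$. By Definition 1.1,
$$|b(x,r)-b(y,r')|\lesssim1\qquad\text{if }d(x,y)\lesssim r\sim r'. \tag{3.7}$$
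By the same definition and (K2), for all $x$ in a set $X_0$ of full measure,
$$|b(x,r)-b(x,R)|\lesssim1+\delta(x;r,R),\qquad0\le r\le R<\infty. \tag{3.8}$$
Fix $x\in X_0$, and put $l:=k+N$ and $c:=b(x,r_k(x))$. Then $|b(x,t)-c|\lesssim1$ for $r_l(x)\le t\le r_k(x)$. We claim that
$$P_k(|b-c|)(x)\lesssim1. \tag{3.9}$$
The diagonal part and the set $B_l(x)$ contribute $\lesssim1$, by Definition 1.1 if $r_l(x)>0$, and by (3.8) if $r_l(x)=0$.

Now let $t=2^{-i}r_k(x)>r_l(x)$ with $i\ge0$. Cover the annulus $\{t/2\le d(x,\cdot)<t\}$ by boundedly many balls of radius $t/8$ centered in it. By (3.7),
$$\int_{t/2\le d(x,y)<t}|b(y)-c|\,\kappa_l(x,y)\,d\mu(y)\lesssim\frac{\mu(\{t/4\le d(x,\cdot)<2t\})}{\lambda(x,t)}\lesssim\delta(x;t/4,2t).$$
The sum over these $t$ is $\lesssim1+\delta(x;r_l(x),r_k(x))\lesssim1$. This proves (3.9).

It follows that (i) holds and that $|P_kb(x)-b(x,r_k(x))|\lesssim1$. In (ii), put $r:=r_k(x)$. Then $r_{k+1}(y)\le r\le r_{k-1}(y)$, and we compare $b(x,r)$, $b(y,r)$ and $b(y,r_{k+L_0}(y))$ by (3.7) and (3.8). In (iii), we have $\delta(x;r_{L_0}(x),\infty)\lesssim1$, and likewise for $y$. So we compare with $b(x,R)$ and $b(y,R)$ for a large $R$. ∎

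*Completion of the proof of Theorem 3.1.* For $f\in L^1(\mu)$ and $m<m'$ in $\mathbb K'$, let
$$f_{m,m'}:=P_{m'}^*P_{m'}f-P_m^*P_mf.$$
Consider the Markov chain $Y_m,Y_{m+L_0},\dots,Y_{m'}$ in which the transition from $Y_k$ to $Y_{k+L_0}$ is given by $R_k$. Start it with the distribution $\mu$, and let $\nu$ be the resulting $\sigma$-finite measure on paths. Since $R_k^*1=1$, every $Y_k$ has distribution $\mu$. Almost everywhere,
$$Y_{k+L_0}\in B_k(Y_k),\qquad Y_{m'}\in B_{k-1}(Y_k).$$
By Lemma 3.5, $M_k:=P_kf(Y_k)$ is a martingale for almost every starting point. Put
$$\Sigma_{m,m'}(f):=\int\Big(\sum_{k\in\mathbb K',\ m\le k<m'}|M_{k+L_0}-M_k|^2\Big)^{1/2}d\nu.$$

We first show that
$$f_{m,m'}\in H^1(\mu)\quad\text{and}\quad\|f_{m,m'}\|_{H^1(\mu)}\lesssim\Sigma_{m,m'}(f). \tag{3.10}$$
The seminorm $\Sigma_{m,m'}$ is continuous on $L^1(\mu)$, and $H^1(\mu)$ is complete. So we may assume that $f$ is bounded and has bounded support. Then $f_{m,m'}\in\mathcal D$. Let $b$ be as in Lemma 3.6, and put $M'_k:=P_kb(Y_k)$. By the martingale property,
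$$\int f_{m,m'}\,b\,d\mu=\int(M_{m'}M'_{m'}-M_mM'_m)\,d\nu=\int(M_{m'}-M_m)(M'_{m'}-M'_m)\,d\nu.$$
The increments of $M'$ are $\lesssim1$ by Lemma 3.6(ii). Given $Y_k=x$, the expectation of $|M'_{m'}-M'_k|$ is at most $P_k(|b-P_kb(x)|)(x)$, which is $\lesssim1$. Apply (K4) for each starting point, integrate, and use (1.2). This proves (3.10).

Now let $f\in L^1_0$ with $g(f)\in L^1(\mu)$. Take $n:=2L_0+2$ in Section 3.2, and let $\Phi_k\ge a_k$ be Borel majorants. Let $k\in\mathbb K'$, $k':=k+L_0$ and $y\in B_k(x)$. Write
$$P_{k'}[y]-P_k[x]=\big(P_{k'}[y]-R_{k-L_0}[x]\big)-\big(P_k[x]-R_{k-L_0}[x]\big).$$
By (2.2), the first bracket lies in $C\mathring{\mathcal T}^\beta(y;k'-n+1,k'+N)$. The second lies in $C\mathring{\mathcal T}^\beta(x;k-n+1,k+N)$. Hence (3.1) gives
$$|M_{k'}-M_k|\lesssim(\Phi_{k'})_{[k'+N+1]}(Y_{k'})+(\Phi_k)_{[k+N+1]}(Y_k).$$
Lemma 3.3, with $Y=Y_{m'}$ and shifted indices, and Proposition 3.4 now yield
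$$\Sigma_{m,m'}(f)\lesssim\|g(f)\|_1\qquad\text{uniformly in }m\text{ and }m'. \tag{3.11}$$

If $[m_i,m_i']$ are disjoint subintervals of $[m,m']$, the Minkowski inequality gives
$$\sum_i\Sigma_{m_i,m_i'}(f)^2\le\Sigma_{m,m'}(f)^2.$$
So (3.11) forces $\Sigma_{m,m'}(f)\to0$ when $m$ and $m'$ both tend to $\infty$, or both tend to $-\infty$. By (3.10), the functions $f_{m,m'}$ satisfy the Cauchy criterion in $H^1(\mu)$ at both ends.

If $\mathbb K=\mathbb Z$, Lemma 3.5 shows that $f_{-m,m}\to f$ in $L^1(\mu)$. Hence $f\in H^1(\mu)$ and $\|f\|_{H^1(\mu)}\lesssim\|g(f)\|_1$.

If $\mathbb K=\mathbb Z_+$, take $m:=L_0$. The same argument gives $\|f-P_m^*P_mf\|_{H^1(\mu)}\lesssim\|g(f)\|_1$. By (1.2) and Lemma 3.6(iii), we have $\|P_m^*u\|_{H^1(\mu)}\lesssim\|u\|_1$ for $u\in\mathcal D$, and hence for $u\in L^1_0$. Apply this to $u=P_mf$. Since
$$|P_mf|\le|P_mf-S_mf|+|S_mf|\lesssim a_m+g(f),$$
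Proposition 3.4 gives $\|P_m^*P_mf\|_{H^1(\mu)}\lesssim\|g(f)\|_1$. Theorem 3.1 is proved. ∎

## 4. Singular integral characterization of $H^1(\mu)$

In this section we show that the Calderón–Zygmund operators, taken together, characterize $H^1(\mu)$, and that countably many of them may fail to do so. For $f\in L^1(\mu)$, the function $Tf$ is defined by (K3).

### 4.1. The whole class of Calderón–Zygmund operators

**Theorem 4.1.** *Fix $\tau\in(0,1]$. A function $f\in L^1_0$ belongs to $H^1(\mu)$ if and only if $Tf\in L^1(\mu)$ for every Calderón–Zygmund operator $T$ of exponent $\tau$. Moreover,*
$$\|f\|_{H^1(\mu)}\sim\sup\{\|Tf\|_1:\ \|T\|_{CZ}\le1\}.$$

*Proof.* One direction is (K3). For the other, define $D_k$, $g$ and $T_\sigma$ from the ATI $\{W_k\}$ of Theorem 2.6. By that theorem and Lemma 3.2, $T_\sigma$ is a Calderón–Zygmund operator with $\|T_\sigma\|_{CZ}\lesssim\|\sigma\|_\infty$.

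Suppose that $T_\sigma f\in L^1(\mu)$ for every $\sigma\in\ell^\infty(\mathbb K)$. By (K3), the linear map $\sigma\mapsto T_\sigma f$ is continuous into $L^{1,\infty}(\mu)$. By the closed graph theorem, it is bounded into $L^1(\mu)$. For finitely supported $\sigma$ we have $T_\sigma f=\sum_k\sigma_kD_kf$. The Khintchine inequality and monotone convergence give
$$\|g(f)\|_1\lesssim\sup_{\|\sigma\|_\infty\le1}\|T_\sigma f\|_1<\infty.$$
Theorem 3.1 now gives both assertions. ∎

Let $\mathbb P$ be the uniform probability measure on $\{-1,1\}^{\mathbb K}$, and let $T_\sigma$ be as in the last proof. The next corollary says that, modulo constants, $\mathrm{RBMO}(\mu)$ consists exactly of the averages $\int T_\sigma^*u(\sigma,\cdot)\,d\mathbb P(\sigma)$ with $u$ bounded.

**Corollary 4.2.** *A locally integrable function $b$ belongs to $\mathrm{RBMO}(\mu)$ if and only if there is $u\in L^\infty(\mathbb P\times\mu)$ such that*
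$$\int fb\,d\mu=\iint u(\sigma,x)\,T_\sigma f(x)\,d\mu(x)\,d\mathbb P(\sigma)\qquad\text{for all }f\in\mathcal D.$$
*Moreover, $\|b\|_*\sim\inf\|u\|_\infty$.*

*Proof.* By the Khintchine inequality and Theorem 3.1, the norm of $(\sigma,x)\mapsto T_\sigma f(x)$ in $L^1(\mathbb P\times\mu)$ is comparable to $\|f\|_{H^1(\mu)}$ for $f\in\mathcal D$. The claim follows from the Hahn–Banach theorem and (K1). ∎

### 4.2. Countable families do not suffice

Let $\ell_i:=(i+3)4^{-i}$, so that $\ell_{i+1}\le\ell_i/3$. Start from a square of side $\ell_0$, and repeatedly replace each square of side $\ell_i$ by its four corner squares of side $\ell_{i+1}$. Let $X\subset\mathbb R^2$ be the resulting Cantor set. A *cube of level $i$* is the intersection of $X$ with one of the $4^i$ squares of side $\ell_i$. Let $\mu$ give each such cube the mass $4^{-i}$.

If the smallest cube containing two distinct points $x$ and $y$ has level $i$, then
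$$\ell_i/3\le|x-y|<2\ell_i. \tag{4.1}$$
Hence $\mu(B(x,r))\le r$, and we take $\lambda(x,r):=r$. The densities $4^{-i}/\ell_i=1/(i+3)$ are square summable, so the Cauchy transform is bounded on $L^2(\mu)$; see [15]. It is therefore among the operators covered by the next theorem.

**Theorem 4.3.** *For this measure $\mu$ and any sequence $\{T_j\}_{j\in\mathbb N}$ of Calderón–Zygmund operators, there is $f\in L^1_0\setminus H^1(\mu)$ such that $T_jf\in L^1(\mu)$ for every $j$.*

The proof builds a Riesz product from common approximate eigenfunctions, in the spirit of the necessity argument of Janson [13]. For each cube $Q$, let $e_Q$ equal $1$ on two children of $Q$, $-1$ on the other two, and $0$ outside $Q$.

**Lemma 4.4.** *Let $T$ be a Calderón–Zygmund operator. There are numbers $m_Q$ with $|m_Q|\le\|T\|_{CZ}$ such that, for almost every $x$,*
$$\|Te_Q-m_Qe_Q\|_1=o(\mu(Q))\qquad\text{as }Q\text{ shrinks to }x.$$

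*Proof.* Let $Q$ have level $i$ and let $x,x'\in Q$. By (4.1) and the kernel estimates,
$$\int_{X\setminus Q}\big[|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\big]\,d\mu(y)\lesssim\sum_{s<i}\frac{3^{-\tau(i-s)}}{s+3}\lesssim\frac1{i+3}.$$
Thus $\int_{X\setminus Q}|Te_Q|\,d\mu\lesssim\mu(Q)/(i+3)$, and the oscillation of $T\chi_{X\setminus Q}$ on $Q$ is $\lesssim1/(i+3)$.

If $e_Q=\pm1$ on a child of $Q$, then $e_Q\mp\chi_Q$ vanishes on that child. The size estimate therefore gives $|Te_Q-e_QT\chi_Q|\lesssim1/(i+3)$ on $Q$.

Let $m_Q$ and $c_Q$ be the averages of $T\chi_Q$ and $T1$ over $Q$. Then $|m_Q|\le\|T\|_{CZ}$. Since $T\chi_Q=T1-T\chi_{X\setminus Q}$,
$$\|Te_Q-m_Qe_Q\|_1\le\int_Q|T1-c_Q|\,d\mu+\frac{C\mu(Q)}{i+3}.$$
The dyadic Lebesgue differentiation theorem, applied to $T1\in L^2(\mu)$, concludes the proof. ∎

*Proof of Theorem 4.3.* Suppose that the conclusion fails. By (K3), the set of $f\in L^1_0$ with all $T_jf\in L^1(\mu)$ is a Fréchet space for the seminorms $\|f\|_1$ and $\|T_jf\|_1$. By the closed graph theorem, there are $J$ and $C$ such that, on this space,
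$$\|f\|_{H^1(\mu)}\le C\Big(\|f\|_1+\sum_{j\le J}\|T_jf\|_1\Big). \tag{4.2}$$
We show that this is impossible.

*Step 1: an explicit ATI.* For $k\in\mathbb Z_+$, let $n_k:=2^{k+2}$ and $r_k:=2\ell_{n_k}$. By (4.1),
$$\delta(x;r_{k+1},r_k)\sim\sum_{n_k\le s<2n_k}\frac1{s+3}\sim1,$$
so this is a system of generations. Let $E_s$ be the operator which averages over the cubes of level $s$, and put
$$S_k:=\frac1{n_k}\sum_{n_k\le s<2n_k}E_s.$$
With $i$ as in (4.1), the kernel $S_k(x,y)$ vanishes if $i<n_k$. Otherwise it is $\lesssim1/\ell_{\min\{i,2n_k\}}\lesssim\kappa_{k+1}(x,y)$. It is symmetric, and it is constant in $y$ on each set $B_{k+2}(z)$. So $\{S_k\}$ is a non-negative ATI with $N=1$. Let $g$ be its $g$-function.

*Step 2: a Riesz product.* Fix $M\in\mathbb N$ and put $\epsilon:=2^{-M-1}$. Given $v\in\mathbb C^J$, call a cube $Q$ *good* if
$$\|T_je_Q-v_je_Q\|_1\le\epsilon\mu(Q)\qquad\text{for all }j\le J.$$
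Use Lemma 4.4 and a finite $\epsilon/2$-net in the polydisc $\{|v_j|\le\|T_j\|_{CZ}\}$. For some $v$ in this net, the set $E$ of points lying in infinitely many good cubes has positive measure. Choose a cube $Q_0$ with $\mu(Q_0\setminus E)\le\epsilon\mu(Q_0)$.

Let $\mathcal G_0:=\{Q_0\}$. For each $Q\in\mathcal G_{i-1}$, of level $l$, take the maximal cubes among the good subcubes of $Q$ of level at least $8(l+1)$. Let $\mathcal G_i$ be the collection of all these cubes. It covers $E\cap Q_0$. Define
$$f_0:=\frac{\chi_{Q_0}}{\mu(Q_0)},\qquad f_i:=f_{i-1}\Big(1+\sum_{Q\in\mathcal G_i}e_Q\Big),\qquad f:=f_M-f_0.$$
The function $f_{i-1}$ is constant on each cube of $\mathcal G_i$. Hence $f_i\ge0$, $\int f_i\,d\mu=1$, and $\|(T_j-v_j)(f_i-f_{i-1})\|_1\le\epsilon$ for $j\le J$. It follows that $f\in\mathcal D$ and
$$\|f\|_1\le2,\qquad\|T_jf\|_1\le2\|T_j\|_{CZ}+1\quad\text{for }j\le J. \tag{4.3}$$

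*Step 3: the lower bound.* Let $1\le i\le M$, and let $Q\in\mathcal G_i$ have level $l$, where $n_k\le l<n_{k+1}$. The operator $S_{k-1}$ involves only levels in $(l/4,l)$, and $S_{k+1}$ involves only levels in $(l,4l)$. By the separation of levels in Step 2, on $Q$ we have
$$S_{k-1}f=f_{i-1}-f_0,\qquad S_{k+1}f=f_i-f_0.$$
Thus $|f_i-f_{i-1}|\le2g(f)$.

The sets $\Omega_i:=\{f_i=2^i/\mu(Q_0)\}$ decrease with $i$, and $g(f)\ge2^{i-2}/\mu(Q_0)$ on $\Omega_i$. Hence
$$g(f)\ge\frac18\sum_{i=1}^Mf_i\chi_{\Omega_i}.$$
The function $f_i$ vanishes on $E\setminus\Omega_i$ and is at most $2^i/\mu(Q_0)$ everywhere. Therefore $\int_{\Omega_i}f_i\,d\mu\ge1-2^i\epsilon\ge1/2$. By Theorem 3.1,
$$\|f\|_{H^1(\mu)}\gtrsim\|g(f)\|_1\ge M/16.$$
For large $M$ this contradicts (4.2) and (4.3). ∎

## References

[1] T. A. Bui and X. T. Duong, Hardy spaces, regularized BMO spaces and the boundedness of Calderón–Zygmund operators on non-homogeneous spaces, *J. Geom. Anal.* 23 (2013), 895–932.

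[2] M. Christ and D. Geller, Singular integral characterizations of Hardy spaces on homogeneous groups, *Duke Math. J.* 51 (1984), 547–598.

[3] R. R. Coifman and G. Weiss, Extensions of Hardy spaces and their use in analysis, *Bull. Amer. Math. Soc.* 83 (1977), 569–645.

[4] J. M. Conde Alonso, BMO from dyadic BMO for nonhomogeneous measures, arXiv:1806.10376.

[5] J. M. Conde Alonso and J. Parcet, Nondoubling Calderón–Zygmund theory: a dyadic approach, arXiv:1604.03711.

[6] G. David, J.-L. Journé and S. Semmes, Opérateurs de Calderón–Zygmund, fonctions para-accrétives et interpolation, *Rev. Mat. Iberoamericana* 1 (1985), 1–56.

[7] B. Davis, On the integrability of the martingale square function, *Israel J. Math.* 8 (1970), 187–190.

[8] C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, *Acta Math.* 129 (1972), 137–193.

[9] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, W. A. Benjamin, 1973.

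[10] Z. He, Y. Han, J. Li, L. Liu, D. Yang and W. Yuan, A complete real-variable theory of Hardy spaces on spaces of homogeneous type, arXiv:1803.10394.

[11] T. Hytönen, A framework for non-homogeneous analysis on metric spaces, and the RBMO space of Tolsa, *Publ. Mat.* 54 (2010), 485–504.

[12] T. Hytönen, Da. Yang and Do. Yang, The Hardy space $H^1$ on non-homogeneous metric spaces, *Math. Proc. Cambridge Philos. Soc.* 153 (2012), 9–31.

[13] S. Janson, Characterizations of $H^1$ by singular integral transforms on martingales and $\mathbb R^n$, *Math. Scand.* 41 (1977), 140–152.

[14] D. Lépingle, Une inégalité de martingales, in *Séminaire de Probabilités XII*, Lecture Notes in Math. 649, Springer, 1978, 134–137.

[15] J. Mateu, X. Tolsa and J. Verdera, The planar Cantor sets of zero analytic capacity and the local $T(b)$-theorem, *J. Amer. Math. Soc.* 16 (2003), 19–28.

[16] C. Tan and J. Li, Littlewood–Paley theory on metric spaces with non doubling measures and its applications, *Sci. China Math.* 58 (2015), 983–1004.

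[17] X. Tolsa, BMO, $H^1$, and Calderón–Zygmund operators for non doubling measures, *Math. Ann.* 319 (2001), 89–149.

[18] X. Tolsa, Littlewood–Paley theory and the $T(1)$ theorem with non-doubling measures, *Adv. Math.* 164 (2001), 57–116.

[19] X. Tolsa, The space $H^1$ for nondoubling measures in terms of a grand maximal operator, *Trans. Amer. Math. Soc.* 355 (2003), 315–348.

[20] A. Uchiyama, A constructive proof of the Fefferman–Stein decomposition of $\mathrm{BMO}(\mathbb R^n)$, *Acta Math.* 148 (1982), 215–241.

[21] Da. Yang and Do. Yang, Endpoint estimates for homogeneous Littlewood–Paley $g$-functions with non-doubling measures, *J. Funct. Spaces Appl.* 7 (2009), 187–207.

[22] Da. Yang, Do. Yang and G. Hu, *The Hardy Space $H^1$ with Non-doubling Measures and Their Applications*, Lecture Notes in Math. 2084, Springer, 2013.

[23] D. Yang and Y. Zhou, Radial maximal function characterizations of Hardy spaces on RD-spaces and their applications, *Math. Ann.* 346 (2010), 307–333.
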